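\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\St}{\mathcal S}

\begin{document}
\title[Exact intersection theorems for hypertrees]{Exact intersection theorems for loose spanning hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge3$ and $n=(b-1)s+1$. Person and Schweser determined the largest
$t$-intersecting families of loose spanning $b$-uniform hypertrees on $[n]$
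for $n$ above a threshold depending on $b$. We remove the threshold.
For all $b\ge3$ and $1\le t\le s$, the largest families are the stars at
balanced $t$-edge forests, and these stars also maximize the product of the
sizes of two cross $t$-intersecting families.
We then prove an exact Hilton--Milner theorem: for $s\ge300$ and
$b(t+2)\le n$, every largest nontrivial $t$-intersecting family is isomorphic
to one of two explicit families. For $s\ge300$ we also improve the
Hilton--Milner-type bound of Person and Schweser and extend it to all $t$.
The proofs use new estimates for star sizes, covering arguments, and a
compression that is monotone for the number of spanning hypertrees.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Two families of sets are \emph{cross $t$-intersecting} if each member of the
first shares at least $t$ elements with each member of the second. A family
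that is cross $t$-intersecting with itself is \emph{$t$-intersecting}. It is
\emph{trivial} if its members have $t$ elements in common, and
\emph{nontrivial} if they do not. Erd\H{o}s, Ko and Rado~\cite{EKR} proved
that the largest $t$-intersecting families of $k$-subsets of
$[n]=\{1,\ldots,n\}$ are trivial when $n$ is large. Some condition on $n$ is
needed here. Frankl~\cite{Frankl} and Wilson~\cite{Wilson} located the
threshold at $(t+1)(k-t+1)$, and Ahlswede and Khachatrian~\cite{AK97} found
the extremal families below it. The largest nontrivial families were
determined by Hilton and Milner~\cite{HM} for $t=1$, by
Frankl~\cite{FranklNT} for general $t$ and large $n$, and by Ahlswede and
Khachatrian~\cite{AK96} in all cases.

For spanning trees of $K_n$, viewed as sets of edges, an
Erd\H{o}s--Ko--Rado theorem was proved by Frankl, Hurlbert, Ihringer,
Kupavskii, Lindzey, Meagher and Pantangi~\cite{Trees} for $n\ge2^{19}$ and
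$t=O(n/\log n)$. Saengrungkongka~\cite{Saen} extended it to a linear range of
$t$, and Iarovikova and Kupavskii~\cite{IK} treated all $t$ for large $n$.
Person and Schweser~\cite{PS} took up the problem for uniform hypertrees. They
proved an Erd\H{o}s--Ko--Rado theorem for large $n$, and a bound for
nontrivial families that is asymptotically sharp for fixed uniformity and
fixed $t$. We show that their first theorem holds for every $n$, and we
replace the second by an exact result.

\subsection{Loose hypertrees and the main results}
An \emph{edge} is a $b$-subset of $[n]$, and hypergraphs on $[n]$ are
identified with their edge sets. We write $V(Y)$ for the union of the edges of
$Y$. A hypergraph is a \emph{loose forest} if its vertex--edge incidence graph
is acyclic, and a \emph{loose spanning hypertree} if this graph is a tree.
The word ``loose'' will mostly be dropped. Isolated vertices count as
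components, and a \emph{matching} consists of pairwise disjoint edges.
Throughout,
\[
 b\ge3,\qquad d=b-1,\qquad n=ds+1,
\]
so that every spanning hypertree has $s$ edges.

Let $\T=\T_n^{(b)}$ be the set of spanning hypertrees. For a set $Y$ of edges,
the \emph{star at $Y$} is $\T[Y]=\{T\in\T:Y\subseteq T\}$. We put
\[
 T_b(Y)=|\T[Y]|,\qquad r_j=r_j(n)=\max_{|Y|=j}T_b(Y),
\]
with $r_j=0$ for $j>s$. Call a forest \emph{balanced} if its component sizes
differ by at most $d$. By~\cite{PS}, the sets attaining $r_j$ for $j\le s$ are
the balanced forests. When $bj\le n$, these are the matchings.

\begin{theorem}\label{thm:ekr}
Let $b\ge3$, $n=(b-1)s+1$ and $1\le t\le s$. If
$\F,\G\subseteq\T_n^{(b)}$ are cross $t$-intersecting, then
\[
 |\F|\,|\G|\le r_t(n)^2,
\]
with equality if and only if $\F=\G=\T_n^{(b)}[X]$ for a balanced loose
$t$-edge forest $X$. In particular, every $t$-intersecting family has at most
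$r_t(n)$ members, and these stars are the only extremal families.
\end{theorem}

The last assertion was proved in~\cite[Theorem 1.1]{PS} under the hypothesis
$n\ge(48B_b/d)^{1/(b-2)}$, where $B_b=b^{2b}(b-2)!$. For $b=3$ this reads
$n\ge17496$. That proof rests on a theorem of Kupavskii~\cite{Kup} on spread
families. Wen and Lv~\cite[Theorem 1.3]{WL} improved the constant in
Kupavskii's theorem, and gave a cross version requiring spread at least
quadratic in $t$. Combined with the estimates of~\cite{PS}, their result
lowers the threshold, to about $2000$ for $b=3$, but does not remove it.

For the second theorem we need two constructions. Suppose that $b(t+2)\le n$.
For a set $Z$ of $t+2$ edges, let
\[
 \A(Z)=\{T\in\T:|T\cap Z|\ge t+1\},
\]
and write $\A=\A(Z)$ when $Z$ is a matching.

Next, fix a $t$-edge matching $X$, an edge $M\in X$ and a vertex
$z\notin V(X)$. The \emph{load} of an edge $E$ is $|E\cap V(X)|$. Put
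$p=\lceil t/d\rceil$ and $\rho=t-d(p-1)$. Let $J$ be a set of edges, any two
of which meet exactly in $z$. We require that an edge of $J$ and an edge of
$X$ share at most one vertex, that each edge of $X\setminus\{M\}$ meets at
most one edge of $J$, and that $J$ has the following data.
\begin{center}
\begin{tabular}{c|l|l|l|l}
type & range & $|J|$ & nonzero loads & edges meeting $M$\\ \hline
I & $t>d(d-1)$ & $s-t+1$ & $\rho$, then $p$ times $d$ & the first $b$\\
II & $b=3$, $t\le2$ & $s-t+1$ & $1,1,t$ & all three\\
III & $b\ge4$, $t\le d(d-1)$ & $s-t$ & $\rho$, then $p-1$ times $d$ & all $p$
\end{tabular}
\end{center}
Exactly one row applies, and it determines $(X,J)$ up to a permutation of
$[n]$. We call $(X,J)$ a \emph{standard pair}, and set
\[
 \HH=\{T\in\T:X\subseteq T,\ T\cap J\ne\varnothing\}
 \cup\{T\in\T:J\subseteq T,\ |T\cap X|=t-1\}.
\]
Families of these two shapes are familiar for set systems
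\cite{HM,FranklNT,WL}. What is particular to hypertrees is the position of $J$
relative to $X$.

\begin{theorem}\label{thm:hm}
Let $b\ge3$, $n=(b-1)s+1$, $s\ge300$ and $1\le t<s$.
\begin{enumerate}
\item[(i)] Every nontrivial $t$-intersecting family $\F\subseteq\T_n^{(b)}$
satisfies
\[
 |\F|\le\max\{t+2,\ s-t+1\}\,r_{t+1}(n).
\]
\item[(ii)] If $b(t+2)\le n$, then the maximum size of such a family is
$\max\{|\A|,|\HH|\}$, and every nontrivial $t$-intersecting family of this
size equals $\A$ or $\HH$ up to a permutation of $[n]$.
\end{enumerate}
\end{theorem}

The two sizes are given explicitly in \eqref{eq:sizeA} and \eqref{eq:sizeH}.
For comparison, \cite[Theorem 1.2]{PS} gives $|\F|\le(s+1)r_{t+1}(n)$ when
$n\ge2^{21}B_b\log_2(2B_b)\,(t+1)$. That hypothesis implies the hypotheses of
both parts of Theorem~\ref{thm:hm}.

\subsection{Proof strategy}
From~\cite{PS} we take the formula for $T_b(Y)$ and the description of its
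maximizers. We deduce that
\[
 r_{j+1}\le\frac{r_j}{(j+1)(2(s-j)-1)}.
\]
The two factors in the denominator offset the two losses in the classical
$t$-cover method, for which see \cite{CLLW,WL}. This leads to
Theorem~\ref{thm:ekr}.

For Theorem~\ref{thm:hm}, we first use the peeling procedure of Kupavskii and
Zakharov~\cite{KZ}, combined with $t$-covers as in~\cite{WL}. It shows that a
$t$-intersecting family lies in some $\A(Z)$ or is close to a subfamily of a
star. In the second case we must find the best position for a hypertree outside
the star. A hypergraph version of the Kelmans transformation~\cite{Kelmans}
moves its relevant edges to a common vertex, and local exchanges then produce
a standard pair.

Section~\ref{sec:forests} contains the estimates for stars, and
Section~\ref{sec:methods} the three combinatorial tools. The theorems are
proved in Sections~\ref{sec:ekr} and~\ref{sec:hm}. In
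Section~\ref{sec:remarks} we compare $\A$ with $\HH$ and say what remains open.

\section{Loose forests and their extensions}\label{sec:forests}

From now on $u=s-t$. We write $S+a$ and $S-a$ for $S\cup\{a\}$ and
$S\setminus\{a\}$.

\subsection{Enumeration}
Define
\[
 c_v=\frac{(dv)!}{v!\,(d!)^v}\,n^{v-1}\quad(v\ge0),\qquad
 D_v=\binom{dv-1}{d-1}\quad(v\ge1).
\]
We have $D_1=1$, and $D_v\ge dv-1$ for $v\ge2$. Thus, for all $v\ge1$,
\begin{equation}\label{eq:cD}
 c_v=nD_vc_{v-1},\qquad D_v\ge d(v-1)+1\ge2v-1.
\end{equation}
A forest $Y$ with $s-v$ edges has $dv+1$ components, and a component with $e$
edges has $1+de$ vertices. Let $P(Y)$ be the product of the component sizes.

\begin{proposition}[{Person and Schweser~\cite[Lemmas 2.2 and 2.3]{PS}}]
\label{prop:enum}
Let $0\le j\le s$. Every loose $j$-edge forest $Y$ satisfies
$T_b(Y)=c_{s-j}P(Y)$. Moreover, $T_b(Y)=r_j$ if and only if $Y$ is balanced.
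If $bj\le n$, then the balanced $j$-edge forests are the matchings, and
$r_j=c_{s-j}b^j$.
\end{proposition}

\subsection{Decay of the maximum star sizes}
The next lemma plays the role of \cite[Lemma 2.4]{PS}. As in that lemma, we
split a largest component of a maximizing forest, but we keep track of the
dependence on $j$.

\begin{lemma}\label{lem:decay}
Let $0\le j<s$. Then
\begin{equation}\label{eq:decay1}
 r_{j+1}\le\frac{r_j}{(j+1)D_{s-j}},
\end{equation}
with equality only if $b(j+1)=n$. Furthermore,
\begin{equation}\label{eq:decay2}
 r_{j+1}\le\frac{5}{2s^2}\,r_j.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=s-j$. Let $Y$ be a forest attaining $r_{j+1}$, and let $e\ge1$ be the
number of edges in a largest component of $Y$. Replace this component by $b-2$
isolated vertices and two components with $\lfloor(e-1)/2\rfloor$ and
$\lceil(e-1)/2\rceil$ edges. This uses the same $1+de$ vertices and gives a
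$j$-edge forest $Y'$. Hence
\[
 \frac{r_{j+1}}{r_j}\le\frac{T_b(Y)}{T_b(Y')}=\frac{P(Y)}{nD_vP(Y')}.
\]
If $e=1$, then $P(Y)/P(Y')=b\le5d/3$. In this case $Y$ is a matching, so
$b/n\le1/(j+1)$, and \eqref{eq:decay1} follows together with the condition for
equality. If $e\ge2$, the sizes of the two new components have product at
least $e^2-1$, because $d\ge2$. Therefore
\[
 \frac{P(Y)}{P(Y')}\le\frac d2\cdot\frac{2e+1}{e^2-1}\le\frac{5d}{3e}.
\]
Since $n>ds$, in both cases we obtain
\[
 \frac{r_{j+1}}{r_j}<\frac5{3esD_v}.
\]
For $e\ge2$ this gives \eqref{eq:decay1} with strict inequality.

Finally, $Y$ has $d(v-1)+1\le D_v$ components, so $eD_v\ge j+1$. Also
$eD_v\ge2v-1$. Thus $3eD_v\ge2(j+1)+2v-1>2s$, which proves \eqref{eq:decay2}.
\end{proof}

\subsection{Adding and avoiding edges}
For disjoint sets $Y,W$ of edges, let $N(Y,W)$ be the number of hypertrees in
$\T[Y]$ that contain an edge of $W$. The number of those that avoid $W$ is
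$\overline N(Y,W)=T_b(Y)-N(Y,W)$.

\begin{lemma}\label{lem:local}
Let $Y$ be a loose forest with $j\ge1$ edges.
\begin{enumerate}
\item[(a)] $P(Y)\le b^j$. If $Y$ is not a matching, then $P(Y)\le\frac59b^j$.
\item[(b)] The intersection of all members of $\T[Y]$ is $Y$.
\item[(c)] If $u\ge17$, $j\le t+3$, and $W$ is a set of at most $u+1$ edges
disjoint from $Y$, then $N(Y,W)\le T_b(Y)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge joining components of sizes $f_1,\ldots,f_b$ multiplies $P$ by
$\sum_i f_i/\prod_i f_i\le b$. Two intersecting edges give $P=2b-1\le\frac59b^2$.
Adding edges one at a time proves (a). The same observation shows that, for
$j<s$ and $E\notin Y$,
\[
 T_b(Y+E)\le\frac{b}{nD_{s-j}}\,T_b(Y)<T_b(Y),
\]
which gives (b); the case $j=s$ is trivial. In (c) we have $b/n\le3/(2s)$ and
$D_{s-j}\ge2u-7$. The union bound now suffices, because $3(u+1)\le2(2u-7)$.
\end{proof}

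\section{Intersection methods}\label{sec:methods}

\subsection{Covers}
A \emph{$t$-cover} of a family is a set sharing at least $t$ elements with
each member. We repeatedly use the following observation.
\begin{equation}\label{eq:witness}
 \parbox{0.84\textwidth}{If $|S|\ge t$ and $|S\cap Y|<t$, then $S\setminus Y$
 has a subset of size $|S|-t+1$. This subset meets every set that shares at
 least $t$ elements with $S$.}
\end{equation}
Iterating it gives the standard counting lemma of the $t$-cover method.

\begin{lemma}\label{lem:cover}
Let $\F,\G$ be cross $t$-intersecting families of sets of size at most $t+k$,
let $C$ be a $t$-cover of $\F$, and let $\ell\ge0$. Suppose that no set of
size less than $t+\ell$ contained in a member of $\F$ is a $t$-cover of $\G$.
Then there are at most $\binom{|C|}{t}(k+1)^\ell$ sets of size $t+\ell$ such
that every member of $\F$ contains one of them.
\end{lemma}

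\begin{proof}
Start with the $t$-subsets of $C$, and repeat the following step $\ell$ times.
Discard the current sets that lie in no member of $\F$. For each remaining set
$Y$, choose $S\in\G$ with $|S\cap Y|<t$, and replace $Y$ by the at most $k+1$
one-element extensions supplied by \eqref{eq:witness}. After each step, every
member of $\F$ contains a current set.
\end{proof}

\subsection{Peeling}

\begin{lemma}\label{lem:peel}
Let $s\ge300$, $1\le t<s$, and let $\F\subseteq\T$ be $t$-intersecting. Then
$\F\subseteq\A(Z)$ for some set $Z$ of $t+2$ edges, or
$|\F\setminus\T[X]|\le13r_{t+1}$ for some set $X$ of $t$ edges.
\end{lemma}

\begin{proof}
If a proper subset of a member of a $t$-intersecting family is a $t$-cover,
we may replace the member by this subset, and the family remains
$t$-intersecting. To \emph{reduce} a family means to do this as long as
possible. Let $\St_u$ be a reduction of $\F$. For $k=u,u-1,\ldots,2$, let
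$\B_k$ consist of the members of $\St_k$ of size $t+k$, and let $\St_{k-1}$ be
a reduction of $\St_k\setminus\B_k$. The members of $\St_k$ have size at most
$t+k$, and every member of $\F$ contains a member of $\St_1$ or of some $\B_k$.

If $\B_k\ne\varnothing$, apply Lemma~\ref{lem:cover} to $\B_k$ and $\St_k$,
with $C\in\B_k$ and $\ell=k$. It gives $|\B_k|\le\binom{t+k}{k}(k+1)^k$. By
\eqref{eq:decay2}, the number of members of $\F$ that contain no member of
$\St_1$ is therefore at most
\[
 \sum_{k=2}^u|\B_k|\,r_{t+k}
 \le r_{t+1}\sum_{k\ge2}\frac{s^k(k+1)^k}{k!}\Bigl(\frac5{2s^2}\Bigr)^{k-1}
 \le12r_{t+1}.
\]
Indeed, the first term of the series is $45/4$, and each later term is at most
$7/s$ times its predecessor.

If some $t$-set lies in every member of $\St_1$, we are done. Otherwise all
members have size $t+1$. Two of them have the form $Y+E_1$ and $Y+E_2$, and a
third does not contain $Y$. Put $Z=Y+E_1+E_2$. A member not containing $Y$
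must consist of $E_1$, $E_2$ and $t-1$ elements of $Y$. A member containing
$Y$ must contain $E_1$ or $E_2$, because of the third member. Thus all members
of $\St_1$ lie in $Z$.

Suppose that some $T\in\F$ is not in $\A(Z)$. Choose a $t$-set $X$ with
$T\cap Z\subseteq X\subseteq Z$. For $E\in X$ we have $|T\cap(Z-E)|<t$, so by
\eqref{eq:witness} at most $(u+1)r_{t+2}$ members of $\F$ contain $Z-E$. Using
\eqref{eq:decay2} and $t(u+1)\le(s+1)^2/4$, we get
\[
 |\F\setminus\T[X]|\le12r_{t+1}+t(u+1)r_{t+2}\le13r_{t+1}.\qedhere
\]
\end{proof}

\subsection{Compression}
In a graph, shifting edges from one vertex to another does not increase the
number of spanning trees; see~\cite{Kelmans,SSS}. We need a version for
hypertrees with prescribed edges, and with a lower bound on the change.

\begin{lemma}\label{lem:shift}
Let $X,W$ be disjoint sets of edges, where distinct edges of $W$ share at most
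one vertex. Let $z\notin V(X)$ and $y\ne z$. Obtain $W'$ from $W$ by replacing
$y$ with $z$ in every edge that contains $y$ but not $z$. Then
$N(X,W')\ge N(X,W)$.

Moreover, let $A_1,A_2\subseteq[n]\setminus\{y,z\}$ be $d$-sets such that
$A_1+y\in W$, and either $A_2+z\in W$ or $A_2+y\in X$. Then $N(X,W')-N(X,W)$
is at least the number of hypertrees in $\T[X]$ that avoid $W$ and whose path
from $y$ to $z$ starts with $A_2+y$ and ends with $A_1+z$.
\end{lemma}

\begin{proof}
For $T\in\T$, let $T^0$ be the set of edges of $T$ containing both or neither
of $y,z$. Let $\mathcal D(T)$ be the set of $d$-sets
$A\subseteq[n]\setminus\{y,z\}$ for which $A+y$ or $A+z$ lies in $T$. As
$d\ge2$, these two edges cannot both lie in $T$. Partition $\T$ into classes
according to $(T^0,\mathcal D(T))$. A member of a class is specified by
attaching each $A\in\mathcal D$ to $y$ or to $z$.

Consider the components of the nonuniform forest $T^0\cup\mathcal D$. If an
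edge of $T^0$ contains $y$ and $z$, then the component of this edge contains no
set of $\mathcal D$, and every other component contains exactly one. All
choices of attachments then give hypertrees. Otherwise $y$ and $z$ are
isolated. The component traversed by the path from $y$ to $z$ contains exactly
two sets $A',A''\in\mathcal D$, and each remaining component contains exactly
one. A choice of attachments then gives a hypertree if and only if $A'$ and
$A''$ are attached to different vertices.

Let $\alpha(A)=0$ if $A+y\in W$, and $\alpha(A)=1$ otherwise. Let $\beta(A)=0$
if $A+z\in W$ or $A+y\in X$, and $\beta(A)=1$ otherwise. A class contributes
to $\overline N(X,W)$ only if $T^0$ avoids $W$, $T^0$ contains the edges of $X$
that miss $y$, and $\mathcal D$ contains every $A$ with $A+y\in X$. These
conditions are the same for $W$ and $W'$. When they hold, the contribution in
the two cases is
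\[
 \prod_{A\in\mathcal D}\bigl(\alpha(A)+\beta(A)\bigr)
 \quad\text{and}\quad
 \bigl(\alpha(A')\beta(A'')+\alpha(A'')\beta(A')\bigr)
 \prod_{A\in\mathcal D\setminus\{A',A''\}}\bigl(\alpha(A)+\beta(A)\bigr),
\]
respectively. Passing to $W'$ changes every pair $(\alpha,\beta)=(0,1)$ into
$(1,0)$ and fixes all other pairs. So a contribution changes only when the
pairs of $A'$ and $A''$ are $(0,1)$ and $(1,0)$ in some order, and then it
drops to zero. The hypertrees in the second assertion lie in classes of this
kind.
\end{proof}

\section{Proof of Theorem~\ref{thm:ekr}}\label{sec:ekr}

The stated stars attain the bound by Proposition~\ref{prop:enum}. We may assume
that $\F$ and $\G$ are nonempty. If $t=s$, both consist of the same single
hypertree, so assume $u\ge1$.

Let $t+k$ and $t+\ell$ be the minimum sizes of $t$-covers of $\F$ and $\G$,
respectively. Each member of one family is a $t$-cover of the other, so
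$0\le k,\ell\le u$. Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:FG}
 |\F|\le\binom{t+k}{t}(u+1)^\ell r_{t+\ell},\qquad
 |\G|\le\binom{t+\ell}{t}(u+1)^k r_{t+k}.
\end{equation}
Hence $|\F||\G|\le q_kq_\ell$, where
\[
 q_i=\binom{t+i}{t}(u+1)^ir_{t+i},\qquad q_0=r_t.
\]
By \eqref{eq:decay1} and \eqref{eq:cD}, for $1\le i\le u$,
\begin{equation}\label{eq:q}
 \frac{q_i}{q_{i-1}}\le\frac{u+1}{iD_{u-i+1}}\le\frac{u+1}{i(2u-2i+1)}.
\end{equation}
We show that $|\F||\G|<r_t^2$ unless $k=\ell=0$.

\smallskip\noindent\emph{The case $u\ge3$.}
For $1\le i\le u-1$, concavity gives
$i(2u-2i+1)\ge\min\{2u-1,3u-3\}>u+1$. Thus $q_0>q_1>\cdots>q_{u-1}$. Also
$q_u/q_{u-2}\le(u+1)^2/(3u(u-1))<1$. So $q_i<q_0$ for all $i\ge1$.

\smallskip\noindent\emph{The case $u=2$.}
A forest with all $t$ edges in one component shows that
\[
 q_0\ge nD_2(1+dt)\ge3(2t+5)(2t+1)>9\binom{t+2}2=q_2.
\]
By \eqref{eq:q}, $q_1\le q_0$. Equality requires $D_2=3$ and $b(t+1)=n$, that
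is, $(b,t,n)=(3,2,9)$. For these parameters the first bound in \eqref{eq:FG}
is strict when $\ell=1$. Indeed, its proof extends each two-edge set in at
most three ways. At most one extension is a perfect matching of $[9]$, and
only perfect matchings attain $r_3$. In the same way, the second bound is
strict when $k=1$.

\smallskip\noindent\emph{The case $u=1$ and $s\ge3$.}
A forest with components having $1$ and $s-2$ edges gives
$q_0\ge3(2s-3)>2s=q_1$.

\smallskip\noindent\emph{The case $s=2$ and $t=1$.}
Here $n=2d+1$ and $r_1=b$. Taking complements identifies the hypertrees with
the edges of the disjointness graph on the $d$-subsets of $[2d+1]$. This graph
is $b$-regular. It has no triangle, since $3d>2d+1$. It has no $4$-cycle,
since at most one $d$-set is disjoint from two given ones. Suppose that one of
the families contains two disjoint edges of this graph. Then the other has
just one member, so $|\F||\G|\le2b-1<b^2$. Otherwise both families are
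intersecting sets of edges of a triangle-free graph, and $k=\ell=0$.

\smallskip
It remains to consider $k=\ell=0$. Then $\F\subseteq\T[X]$ and
$\G\subseteq\T[X']$ for some $t$-sets $X,X'$, so the bound holds. Equality
forces $\F=\T[X]$ and $\G=\T[X']$, with both forests balanced. If $X\ne X'$,
then some member of $\G$ does not contain $X$, by Lemma~\ref{lem:local}(b).
Now \eqref{eq:witness} gives $|\F|\le(u+1)r_{t+1}=q_1/(t+1)$. This is less
than $r_t$: for $s\ge3$ because $q_1\le q_0$, and for $s=2$ because $2<b$.
Hence $X=X'$.
\qed

\section{Proof of Theorem~\ref{thm:hm}}\label{sec:hm}

Throughout this section $s\ge300$. In the first two subsections we also assume
$b(t+2)\le n$, which implies $u\ge3$.

\subsection{The two constructions}\label{sec:constr}
A \emph{frame} is a pair $(X,W)$ in which $X$ is a $t$-edge matching and
$W=T_0\setminus X$ for some $T_0\in\T$ with $|T_0\cap X|=t-1$. Thus $|W|=u+1$.
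We denote the edge in $X\setminus T_0$ by $M$, and call the vertices of $V(X)$
\emph{marked}. An edge $E\in W$ is \emph{dead} if $|E\cap M|\ge2$, and
\emph{live} otherwise. Equivalently, $E$ is live when $X+E$ is a forest, so
dead edges do not affect $N(X,W)$. An edge of load zero is \emph{pure}.

A frame is \emph{centred} if all edges of $W$ contain one unmarked vertex $z$.
In this case the \emph{petals} $E-z$, for $E\in W$, partition a set $U$ of size
$d(u+1)$. This set consists of $M$, one vertex from each other edge of $X$, and
all unmarked vertices except $z$. Conversely, every partition of such a set
$U$ into $d$-sets gives a centred frame. We use the same adjectives for petals
as for their edges. The loads of the petals sum to $t+d=\rho+pd$.

Every standard pair is obtained by taking the live edges of a centred frame,
which also shows that standard pairs exist. In types I and II all petals are
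live. In type III there is one dead petal, consisting of $b-p\ge2$ vertices of
$M$ and $p-1$ other marked vertices.

Let $J$ be the set of live edges of any centred frame. For
$\varnothing\ne I\subseteq J$, let $\lambda(I)$ be the total load of $I$. Then
$X\cup I$ is a forest if and only if at most one edge of $I$ meets $M$. In
that case Proposition~\ref{prop:enum} gives
\begin{equation}\label{eq:term}
 T_b(X\cup I)=c_{u-|I|}\,b^{t-\lambda(I)}\bigl(1+d|I|+d\lambda(I)\bigr).
\end{equation}
By inclusion--exclusion,
\begin{equation}\label{eq:IE}
 N(X,J)=\sum_I(-1)^{|I|-1}c_{u-|I|}\,b^{t-\lambda(I)}
 \bigl(1+d|I|+d\lambda(I)\bigr),
\end{equation}
where the sum is over the nonempty $I\subseteq J$ with at most one edge
meeting $M$.

The families $\A$ and $\HH$ are $t$-intersecting; for two members of $\HH$
outside $\T[X]$, use $|J|\ge2$. By Lemma~\ref{lem:local}(b), a
$t$-intersecting family is nontrivial whenever, for some $t$-set $X$, it
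contains two nonempty stars $\T[X+E]$ and $\T[X+E']$ with $E\ne E'$, and also a
hypertree outside $\T[X]$. This applies to both $\A$ and $\HH$. Their sizes are
\begin{align}
 |\A|&=(t+2)r_{t+1}-(t+1)r_{t+2},\label{eq:sizeA}\\
 |\HH|&=N(X,J)+
 \begin{cases}
 1&\text{in types I and II},\\
 t(n-b)&\text{in type III with }p=1,\\
 b^{p-1}(n-dp)&\text{in type III with }p\ge2.
 \end{cases}\label{eq:sizeH}
\end{align}
To check \eqref{eq:sizeH}, suppose first that at least two edges of $J$ meet
$M$. Then $\HH\setminus\T[X]$ is the star at $J\cup(X-M)$. In types I and II
this forest is a spanning hypertree. In type III it has $b-p$ isolated
vertices, $p-1$ components of size $b$, and one component of size $n-dp$. In
the remaining case, type III with $p=1$, the set $J\cup X$ is a spanning
hypertree in which every edge of $X$ is pendant. Each of these $t$ edges has
$n-d-1$ possible replacements.

We also note that
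\begin{equation}\label{eq:Hupper}
 |\HH|\le(u+1)r_{t+1}.
\end{equation}
In types I and II this holds because $J$ has an edge that is not pure, so that
$N(X,J)<(u+1)r_{t+1}$. In type III we have $|J|=u$ and
$|\HH\setminus\T[X]|\le tr_{s-1}\le r_{t+1}$, by \eqref{eq:decay2}.

\subsection{Optimal frames}
Put $\gamma=c_{u-3}/2$. Call a frame $(X,W)$ \emph{improvable} if some frame
$(X',W')$ satisfies $N(X',W')\ge N(X,W)+\gamma$.

\begin{proposition}\label{prop:frame}
Let $u\ge17$, and let $(X,W)$ be a frame that has at least two pure edges and
is not improvable. If $J$ is its set of live edges, then $(X,J)$ is a standard
pair.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(c) and Proposition~\ref{prop:enum},
\begin{equation}\label{eq:avoid}
 \overline N(Y,L)\ge(1-1/s)\,T_b(Y)>\gamma
\end{equation}
whenever $Y$ is a nonempty forest with at most $t+3$ edges and $L$ is a set of
at most $u+1$ edges disjoint from $Y$. We shall also use
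$c_{u-1}\ge c_{u-2}\ge2n\gamma$.

\smallskip\noindent\emph{Step 1: reduction to a centred frame.}
If two pure edges meet, let $z$ be their common vertex. Otherwise let $z$ be
any vertex of a pure edge. Root $T_0$ at $z$. Each edge then has a
\emph{parent}, its vertex nearest to $z$, and $d$ \emph{children}. Every
vertex other than $z$ is a child of exactly one edge.

Apply the operation of Lemma~\ref{lem:shift} successively to all $y\ne z$, in
order of nondecreasing distance from $z$ in $T_0$. When $y$ is treated, the
edge having $y$ as a child lies in $X$ or already contains $z$. So this step
replaces $y$ by $z$ in exactly those edges of $W$ whose parent is $y$. After
every step we still have a frame, the value of $N$ has not decreased, and the
last frame is centred at $z$.

We claim that the step at $y$ increases $N$ by at least $\gamma$ if both of
the following hold:
\begin{enumerate}
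\item[(1)] it moves an edge $A_1+y$ with $|A_1\cap M|\le1$;
\item[(2)] $y$ is marked, or some pure edge of the current frame contains $z$
but not $y$.
\end{enumerate}
Write $\widetilde W$ for the current edge set before the step. If $y$ is
marked, let $A_2+y$ be the edge of $X$ through $y$. Otherwise let $A_2+z$ be
the pure edge in (2); in this case $A_2+y$ is disjoint from $V(X)$ and from
$A_1+z$. In both cases
\[
 Y_0=X\cup\{A_1+z,\ A_2+y\}
\]
is a forest disjoint from $\widetilde W$, in which $y$ and $z$ have degree one.
If $y$ and $z$ lie in the same component, put $Y=Y_0$. If not, obtain $Y$ by
adding an edge that consists of a fixed vertex of $A_1$, a fixed vertex of
$A_2$, and one vertex from each of $b-2$ further components. As $Y_0$ has at
least $d(u-2)+1>b$ components, there are at least two such edges. At most one
lies in $\widetilde W$, so we can choose one outside it. In every hypertree
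containing $Y$, the path from $y$ to $z$ starts with $A_2+y$ and ends with
$A_1+z$. The claim now follows from Lemma~\ref{lem:shift} and \eqref{eq:avoid}.

If no two pure edges of $W$ meet, then the step that moves a second pure edge
satisfies (1) and (2), a contradiction. So $z$ lies in two pure edges. They are
never moved, and hence (2) holds at every step. Thus (1) never holds, which
means that every moved edge is dead both before and after it is moved. The last
frame therefore has the same live edges as $(X,W)$. We may assume from now on
that $(X,W)$ is centred at $z$.

\smallskip\noindent\emph{Step 2: the loads.}
Give a dead petal weight zero, and a live petal of load $i$ the weight
\[
 \omega_i=\frac{b+di}{b^{i+1}}.
\]
Then $T_b(X+E)$ equals $r_{t+1}$ times the weight of $E$. We have $\omega_0=1$
and $\omega_i\le\omega_1\omega_{i-1}$ for $i\ge1$.

Suppose that a set $R$ of petals, of total weight $w$, is repartitioned into
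petals of total weight $w'>0$, giving a frame $(X,W')$. The union bound and
\eqref{eq:avoid} give
\[
 N(X,W)\le N(X,W\setminus R)+wr_{t+1},\qquad
 N(X,W')\ge N(X,W\setminus R)+(1-1/s)w'r_{t+1}.
\]
For the second inequality, count the hypertrees whose only edge in $W'$ is a
given new one. Since $w'r_{t+1}\ge c_{u-1}$ and $(1/12-1/s)c_{u-1}>\gamma$,
\begin{equation}\label{eq:exchange}
 \text{no repartition has $w'>0$ and $w\le\tfrac{11}{12}w'$.}
\end{equation}

Let $b\ge4$, so that $\omega_1\le7/16$. We use \eqref{eq:exchange} three times.
\begin{itemize}
\item There are no two live petals with loads $1\le i\le j<d$. Otherwise swap
a marked vertex of the first with an unmarked vertex of the second. Then
$w\le2\omega_i\le\frac78\omega_{i-1}\le\frac78w'$.
\item There is at most one dead petal. Indeed, two dead petals contain at most
$d+1$ vertices of $M$, so they can be repartitioned to make one petal live.
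Then $w=0<w'$.
\item A dead petal has load $d$. Indeed, since $|M|>d$, some live petal meets
$M$. Swapping its vertex of $M$ with an unmarked vertex of the dead petal
would give $w\le\frac7{16}w'$.
\end{itemize}

Let $b=3$, so that $(\omega_0,\omega_1,\omega_2)=(27,15,7)/27$. A dead petal and
a pure petal could be replaced by two petals of load one, with $w/w'=9/10$. So
there is no dead petal. Suppose that at least two petals have load one. If one
of them misses $M$, we can replace it and another petal of load one by live
petals of loads $0$ and $2$, with $w/w'=30/34$. So they all meet $M$. If some
petal of load two misses $M$, we can replace it and two petals of load one by
live petals of loads $0,2,2$, with $w/w'=37/41$. Hence every petal of positive
load meets $M$. There are then exactly three such petals, with loads $1,1,t$,
and $(X,J)$ is standard of type II.

In all remaining cases, the nonzero loads of the petals are $\rho$ and $p$
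times $d$. At most one petal is dead, and if there is one, then it has load $d$
and $b\ge4$.

\smallskip\noindent\emph{Step 3: the position of $M$.}
Let $K\ne\varnothing$ be the set of live edges meeting $M$. Swapping two marked
vertices preserves all loads, so its effect can be read off from \eqref{eq:IE}.

Suppose first that there is a dead petal, and that some edge $E\in J$ of
positive load misses $M$. Swap a marked vertex of $E$ with a vertex of $M$ in
the dead petal. The latter petal may become live, but we can disregard it for
a lower bound. The only other change in \eqref{eq:IE} is that the terms
containing $E$ and an edge of $K$ disappear. By inclusion--exclusion, $N$
increases by at least
\[
 \sum_{G\in K}\overline N\bigl(X+G+E,\ J\setminus(K+E)\bigr)>\gamma,
\]
a contradiction. Thus all $p$ live petals of positive load meet $M$. The dead
petal contains the other $b-p$ vertices of $M$, so $p\le d-1$, and $(X,J)$ is
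standard of type III.

Suppose finally that no petal is dead. Then $b=|K|\le p+1$, so $t>d(d-1)$. The
pair is standard of type I unless $\rho<d$ and the edge $E$ of load $\rho$
misses $M$. In that case choose $Q\in K$, and swap its vertex of $M$ with a
marked vertex of $E$. This turns $Q$ into an edge $Q'$ of load $d$ that misses
$M$. In \eqref{eq:IE}, the terms containing $E$ and an edge of $K-Q$ disappear,
and terms containing $Q'$ and an edge of $K-Q$ appear. All other terms keep
their values. With $L=J\setminus(K+E)$, the change in $N$ is
\[
 \sum_{G\in K-Q}\bigl(\overline N(X+G+E,L)-\overline N(X+G+Q',L)\bigr).
\]
Increasing $\lambda(I)$ by one multiplies \eqref{eq:term} by at most
$2/b\le2/3$. By \eqref{eq:avoid}, each summand is therefore at least
$(1/3-1/s)\,T_b(X+G+E)\ge(1/3-1/s)c_{u-2}>\gamma$. This contradiction
completes the proof.
\end{proof}

\subsection{The upper bounds}
Let $\F$ be a nontrivial $t$-intersecting family of maximum size. For every
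$t$-set $X$, some member of $\F$ does not contain $X$, so \eqref{eq:witness}
gives $|\F\cap\T[X]|\le(u+1)r_{t+1}$. By Lemma~\ref{lem:peel}, either
$\F\subseteq\A(Z)$ for some $Z$, or there is a $t$-set $X$ such that
\begin{equation}\label{eq:near}
 |\F\setminus\T[X]|\le13r_{t+1},\qquad |\F|\le(u+14)r_{t+1}.
\end{equation}
Always $|\A(Z)|\le(t+2)r_{t+1}$. If $b(t+2)>n$, then $t+2>2s/3$, so
$u+14\le t+2$ and (i) follows. If $b(t+2)\le n$, then (i) follows from (ii),
\eqref{eq:sizeA} and \eqref{eq:Hupper}. It remains to prove (ii), so assume
$b(t+2)\le n$. By maximality and \eqref{eq:decay2},
\begin{equation}\label{eq:lowerA}
 |\F|\ge|\A|\ge\Bigl(t+2-\frac5{2s}\Bigr)r_{t+1}>(t+1)r_{t+1}.
\end{equation}

Suppose that $\F\subseteq\A(Z)$. If $Z$ is not a matching, then at least $t$ of
its $(t+1)$-subsets are not matchings. Lemma~\ref{lem:local}(a) then gives
$|\F|\le(t+2-4t/9)r_{t+1}$, contrary to \eqref{eq:lowerA}. So $Z$ is a matching,
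and $\F=\A(Z)$.

We may now assume \eqref{eq:near}. Put $\F'=\F\setminus\T[X]$, which is
nonempty. Comparing \eqref{eq:near} with \eqref{eq:lowerA} gives $u\ge t-13$,
and hence $u\ge144$. A standard pair has at least $u-(t+3)/2$ pure edges. By
\eqref{eq:avoid}, each of them is the only edge of $J$ in at least
$(1-1/s)r_{t+1}$ members of $\HH$. Thus
$|\F|\ge|\HH|\ge(u-t/2-5/2)r_{t+1}$. Averaging this bound with
\eqref{eq:lowerA}, with weights $(2/3,1/3)$ and $(2/5,3/5)$, yields
\begin{equation}\label{eq:lower}
 |\F|\ge\frac{2u-4}3\,r_{t+1},\qquad |\F|\ge\frac{2s-2}5\,r_{t+1}.
\end{equation}

\smallskip\noindent\emph{Finding a frame.}
Every $T\in\F'$ satisfies $|T\cap X|=t-1$. Otherwise $|T\cap X|\le t-2$, and we
can fix $u+2$ edges of $T\setminus X$. Every member of $\F$ contains two of
them, so
\[
 |\F|\le\binom{u+2}2r_{t+2}+13r_{t+1}\le15r_{t+1},
\]
contrary to \eqref{eq:lower}.

Fix $T_0\in\F'$ and put $W=T_0\setminus X$. Every member of $\F\cap\T[X]$
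contains an edge of $W$. If at most one of the $u+1$ sets $X+E$, $E\in W$, were
a matching, then Lemma~\ref{lem:local}(a) would give
$|\F|\le(14+5u/9)r_{t+1}$. This contradicts \eqref{eq:lower}, because $u>138$.
So $(X,W)$ is a frame with at least two pure edges.

\smallskip\noindent\emph{Bounding the part outside the star.}
Let $I$ be the set of edges of $W$ that lie in every member of $\F'$, and let
$i=|I|$. For $E\in W\setminus I$, choose $T\in\F'$ with $E\notin T$. Every
member of $\F\cap\T[X]$ contains an edge of $T\setminus X$, so
Lemma~\ref{lem:local}(c) gives
\begin{equation}\label{eq:few}
 |\F\cap\T[X+E]|\le T_b(X+E)/s\qquad(E\in W\setminus I).
\end{equation}
Consequently $|\F|\le(i+14)r_{t+1}$, and \eqref{eq:lower} gives $i\ge s/3+5$.

Every member of $\F'$ contains $I$ and $t-1$ edges of $X$. By
Lemma~\ref{lem:local}(a), $|\F'|\le t\,b^sc_{u+1-i}$. On the other hand,
\[
 \frac{c_{u-3}}{c_{u+1-i}}=\prod_{v=u+2-i}^{u-3}nD_v.
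\]
At least $i-5\ge s/3$ of these factors have $v\ge2$. Each such factor is at
least $(4b)^3$, since $n\ge200b$ and $D_v\ge D_2\ge b^2/3$. Here we use $D_2=3$
for $d=2$, and $D_2\ge\binom{2d-1}2$ for $d\ge3$. It follows that
\begin{equation}\label{eq:tiny}
 |\F'|\le t\,4^{-s}c_{u-3}<\gamma.
\end{equation}

\smallskip\noindent\emph{Identifying the family.}
By \eqref{eq:tiny}, $|\F|<N(X,W)+\gamma$. Suppose that $(X,W)$ is improvable.
Then some frame $(X',W')$ has $N(X',W')>|\F|$. As $|\F|>r_{t+1}$, this frame
has at least two live edges. The hypertrees counted by $N(X',W')$, together with
the hypertree defining that frame, then form a $t$-intersecting family that is
nontrivial by the criterion in Section~\ref{sec:constr}. This contradicts the
maximality of $\F$.

Proposition~\ref{prop:frame} now shows that $(X,J)$ is a standard pair, where
$J$ is the set of live edges of $W$. Let $\HH$ be its family. Since
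$|\F|\ge|\HH|>N(X,J)$, inequality \eqref{eq:tiny} shows that $\F$ omits fewer
than $\gamma$ of the hypertrees counted by $N(X,J)$. If there were an edge
$E\in J\setminus I$, then by \eqref{eq:few} it would omit at least
$(1-1/s)T_b(X+E)>\gamma$ of them. So $J\subseteq I$. Thus every member of $\F'$
contains $J$ and exactly $t-1$ edges of $X$, and every other member of $\F$
contains $X$ and an edge of $J$. This says that $\F\subseteq\HH$, and
maximality gives $\F=\HH$.
\qed

\section{Concluding remarks}\label{sec:remarks}

Both families in Theorem~\ref{thm:hm}(ii) occur as extremal families. The first
two terms of inclusion--exclusion, together with \eqref{eq:decay2}, give
\[
 \frac{|\A|}{r_{t+1}}=t+O(1),\qquad
 \frac{|\HH|}{r_{t+1}}=s-t-\frac{1-\omega_d}{d}\,t+O(1),
\]
where $\omega_d=(b+d^2)/b^b$ and the implied constants are absolute. So $\HH$ is
extremal for small $t$ and $\A$ for large $t$, and the change takes place at
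\[
 t=\frac{s}{2+(1-\omega_d)/d}+O(1).
\]
For $b=3$ this is $27s/64+O(1)$. For families of $s$-subsets of a large ground
set, the corresponding change takes place at $s/2+O(1)$.

Theorem~\ref{thm:ekr} leaves no case open for $b\ge3$. It does not extend to
$b=2$, where for $t=1$ and large $n$ the largest families are
nontrivial~\cite{Trees}. In Theorem~\ref{thm:hm} we have not optimized the
constant $300$. We also have not determined the exact maximum size of a
nontrivial family when $b(t+2)>n$. In that range there is no matching with
$t+2$ edges, and we prove only the bound in part (i).

\end{document}
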